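\documentclass{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lb}{\mathcal{L}^\infty}

\title{Linear-Quadratic Stochastic Graphon Games\\ without Contraction Arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the linear-quadratic graphon game of Aurell, Carmona and Lauri\`ere, which is set on a Fubini extension. Their first theorem says that the state equation has a unique solution for every player and that the graphon aggregate is deterministic. We prove it at full strength by writing down the solution: it is the state without interaction plus a deterministic correction, given by one operator exponential. No contraction and no selection of versions is needed. Their second theorem, the unique solvability of the Hamiltonian system on every time horizon, is false as stated, and we give explicit counterexamples. We replace it with a necessary and sufficient condition. For convex costs this condition holds outside a discrete set of horizons, and under additional sign conditions it holds for all horizons.
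\end{abstract}

Keywords (primary): 91A15, 60H10

Keywords (secondary): 91A16, 47A53

\section{Introduction}

Games with very many players become tractable when the population is replaced by a continuum. If the players sit on a dense network, the limiting interaction is described by a graphon \citep{lovasz}. Static games of this kind are studied in \citep{parise,ccgl}, and dynamic ones in \citep{caineshuang,gtc,gch}. When each player has a private source of noise, the joint measurability of the states in the sample and the label becomes an issue. The Fubini extensions of \citep{sun,sunzhang} resolve it, and they come with an Exact Law of Large Numbers (ELLN).

In this framework, Aurell, Carmona and Lauri\`ere \citep{acl} consider players $x\in I=[0,1]$ with states
\begin{equation}
\label{eq:intro}
dX^x_t=\big(a(x)X^x_t+b(x)\alpha^x_t+c(x)Z^x_t\big)dt+dB^x_t,\qquad
Z^x_t=\int_I w(x,y)X^y_t\,\lambda(dy).
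\end{equation}
Their model rests on \citep[Thm.~2]{acl}: the system \eqref{eq:intro} has a unique solution, the aggregate $Z$ is deterministic although this is not assumed, and a unique version of the solution satisfies the equations at every label.\footnote{Statement numbers refer to the arXiv version of May 2021. We have not compared it with the journal version.} The proof extends the graphon operator to random fields, solves the equation with a frozen aggregate, runs a contraction in an $L^2$ space on the Fubini extension, runs a second contraction on the subspace of deterministic fields, and finally constructs the version. The later proofs known to us also go through contractions \citep{cdp,aacg,chenshi1,chenshi2}. They cover more general dynamics, and \citep[Sec.~3.3]{chenshi1} uses the same two fixed points.

Our first aim is a direct proof of this theorem. Let $N$ solve \eqref{eq:intro} with $c=0$, and let $W$ be the graphon operator. The players in $N$ do not interact, so the ELLN shows that $g=WN$ is deterministic. The solution is then
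\begin{equation}
\label{eq:formula}
X_t=N_t+\int_0^t e^{(t-s)(a+cW)}(c\,g_s)\,ds .
\end{equation}
We take the exponential in the space of bounded measurable functions, and not of equivalence classes. The formula therefore defines $X^x$ at every label at once. Uniqueness follows from Gronwall's lemma for a fixed sample. The conclusion is slightly stronger than in \citep{acl}, since one null set serves all labels.

We then turn to \citep[Thm.~3]{acl}, which asserts that the forward-backward stochastic differential equation (FBSDE) of the equilibrium has a unique solution for every horizon $T$. \emph{This assertion is false}, so we cannot prove it as stated. It fails under the printed hypotheses, and it still fails when an apparent sign misprint in them is corrected (Proposition~\ref{prop:counter}). We show instead that the solutions of the FBSDE are in bijection with those of one linear equation $S_Tv=\E[\xi]$, where $S_T$ is an explicit operator. For convex costs, this gives unique solvability exactly when $T$ avoids a discrete set (Theorem~\ref{thm:fbsde}). That set is empty for the numerical example of \citep{acl}.

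The tools are classical. Lemma~\ref{lem:elln} and its second-moment proof are a form of Sun's ELLN \citep{sun}. Operator exponentials are used for deterministic graphon dynamics in \citep{gaocaines}. Separating means from fluctuations is standard in linear-quadratic mean field theory \citep{yong}, as is writing the solution of a Riccati equation as a quotient \citep{reid}. For ordinary mean field games, solvability criteria in terms of a fundamental matrix and the failure of well-posedness at special horizons appear in \citep{bsyy,huangzhou}. Our counterexamples are scalar instances of that phenomenon. For graphon games, possible finite escape times are noted in \citep{gtc}. Sufficient conditions for arbitrary horizons are obtained from the spectrum of $W$ in \citep{xghg}, and by the method of continuation in \citep{bwz,chenshi1}. The Fredholm alternative is combined with an energy identity, as in our Proposition~\ref{prop:monotone}, for mean field games with Volterra dynamics in \citep{fmp}.

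Section~\ref{sec:prelim} fixes the setting and proves the ELLN in the form we need. Section~\ref{sec:games} contains the two theorems, with the complete proof of the first. Section~\ref{sec:constant} deals with constant coefficients and the counterexamples. The proofs concerning the general FBSDE are in the appendix. No result of \citep{acl} is used.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The graphon}

Let $(I,\cI,\lambda)$ be a probability space extending the Borel sets of $I=[0,1]$ with Lebesgue measure. Let $w:I\times I\to[0,1]$ be symmetric and Borel. For $f\in L^1(\lambda)$ and \emph{every} $x\in I$, put
\[
[Wf](x)=\int_I w(x,y)f(y)\,\lambda(dy).
\]
The function $Wf$ is Borel, it depends only on the class of $f$, and
\begin{equation}
\label{eq:W}
\sup_{x\in I}|[Wf](x)|\le\int_I|f|\,d\lambda .
\end{equation}
Let $\Lb$ be the Banach space of bounded $\cI$-measurable functions with the supremum norm; functions that agree a.e.\ are not identified. By \eqref{eq:W}, $W$ is a bounded operator on $\Lb$. On $L^2(\lambda)$ it is self-adjoint and Hilbert--Schmidt, with norm at most $1$. We identify a bounded function with the operator of multiplication by it.

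\subsection{Fubini extensions}

The probabilistic setting is that of \citep{acl}; its existence is due to \citep[Thm.~1]{sunzhang}. We are given a probability space $(\Omega,\mathcal F,\PP)$ and an extension $(\Omega\times I,\mathcal F\boxtimes\cI,\PP\boxtimes\lambda)$ of the product space with the \emph{Fubini property}. This means that almost all sections of an integrable function are integrable, and that both iterated integrals exist and equal its integral $\E^\boxtimes$.

Fix $T>0$. Let $E=C([0,T];\R)$, with the supremum norm $\|\cdot\|$, and let $L^2_\boxtimes$ be the space of square integrable $E$-valued maps on the extension. The extension carries a measurable map $\mathbb B=(B,\xi)$ with values in $E\times\R$. For each $x$, the process $B^x$ is a Brownian motion independent of $\xi^x$, and the law $\nu(x)$ of $\xi^x$ is an $\cI$-measurable function of $x$. The family $(\mathbb B^x)_{x\in I}$ is essentially pairwise independent: for $\lambda$-a.e.\ $x$, the variable $\mathbb B^x$ is independent of $\mathbb B^y$ for $\lambda$-a.e.\ $y$. We write $\mathbb F^x$ for the completed filtration generated by $\xi^x$ and $B^x$.

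Call a process $N$ \emph{local} if $N^x=\Phi(x,\mathbb B^x)$ for a product measurable map $\Phi:I\times E\times\R\to E$, if $N\in L^2_\boxtimes$, and if $\E\|N^x\|^2<\infty$ for every $x$. In that case $x\mapsto\E[N^x_t]$ is $\cI$-measurable, because the law of $\mathbb B^x$ is a measurable function of $x$.

\begin{lemma}
\label{lem:elln}
If $N$ is local, then for $\PP$-a.e.\ $\omega$,
\[
[WN_t(\omega)](x)=[W\E[N_t]](x)\qquad\text{for all }(x,t)\in I\times[0,T].
\]
\end{lemma}

\begin{proof}
Fix $t$ and $r$, and put $\psi^x=\mathbf 1_{[0,r]}(x)(N^x_t-\E[N^x_t])$ and $R=\int_I\psi^y\lambda(dy)$. Both are square integrable. Using the Fubini property twice, and then pairwise independence, we get
\[
\E[R^2]=\int_I\E[R\,\psi^x]\,\lambda(dx)=\int_I\int_I\E[\psi^y\psi^x]\,\lambda(dy)\lambda(dx)=0 .
\]
Hence, outside one null set, $R=0$ for all rational $t$ and $r$, and $\int_I\|N^y\|\lambda(dy)<\infty$. For such a sample and rational $t$, the signed measure $(N^y_t-\E[N^y_t])\lambda(dy)$ vanishes on the intervals $[0,r]$, hence on all Borel sets. Integrating the Borel function $w(x,\cdot)$ against it gives the claim for all $x$. Dominated convergence extends it to all $t$.
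\end{proof}

\section{Linear-quadratic stochastic graphon games}
\label{sec:games}

\subsection{Linear graphon dynamics}

The hypotheses of this subsection are those of \citep[Thm.~2]{acl}.

\begin{definition}
A strategy profile is \emph{admissible} if $\alpha^x_t=\underline\alpha(x,t,\mathbb B^x)$ for a product measurable function $\underline\alpha$ that depends on the path only up to time $t$, and if $\E\int_0^T|\alpha^x_t|^2dt$ is finite for every $x$ and $\lambda$-integrable.
\end{definition}

We replace the path $\alpha^x(\omega)$ by $0$ when it is not integrable on $[0,T]$. For each $x$ this happens with probability zero.

\begin{assumption}
\label{ass:basic}
The coefficients $a,b,c$ belong to $\Lb$, and $\sup_x\E|\xi^x|^2<\infty$.
\end{assumption}

With $Y^x_t=\xi^x+b(x)\int_0^t\alpha^x_sds+B^x_t$, the system \eqref{eq:intro} started from $\xi$ reads
\begin{equation}
\label{eq:state}
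X^x_t=Y^x_t+\int_0^t\big(a(x)X^x_s+c(x)Z^x_s\big)ds,\qquad Z^x_t=[WX_t](x),\qquad t\in[0,T].
\end{equation}
An \emph{$L^2_\boxtimes$-solution} is a pair of elements of $L^2_\boxtimes$ that satisfies \eqref{eq:state} for $\PP\boxtimes\lambda$-a.e.\ $(\omega,x)$. Its aggregate is allowed to be random.

\begin{theorem}
\label{thm:state}
Let Assumption~\ref{ass:basic} hold and let $\alpha$ be admissible. There are a local process $X$, with $X^x$ adapted to $\mathbb F^x$ for every $x$, and a bounded deterministic Borel map $Z:I\to E$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $\PP$-a.e.\ $\omega$, the pair $(X,Z)$ satisfies \eqref{eq:state} at all labels $x\in I$. Moreover, $Z_t=W\E[X_t]$.
\item Every $L^2_\boxtimes$-solution $(X',Z')$ equals $(X,Z)$ $\PP\boxtimes\lambda$-a.e. In particular, its aggregate is a.e.\ deterministic.
\item If such a pair $(X',Z')$ satisfies \eqref{eq:state} $\PP$-a.s.\ at a given label $x$, then $(X'^x,Z'^x)=(X^x,Z^x)$ $\PP$-a.s.
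\end{enumerate}
\end{theorem}

Parts (i) and (ii) give the unique $L^2_\boxtimes$-solution and its deterministic aggregate. Parts (i) and (iii) give the unique version that solves the system in $L^2(\Omega;E)$ for every player. Thus the theorem contains \citep[Thm.~2]{acl}, including the well-posedness that is presupposed there.

\begin{proof}
\emph{Existence.} The equation without interaction, $N_t=Y_t+\int_0^taN_sds$, is solved by
\[
N^x_t=Y^x_t+a(x)\int_0^te^{a(x)(t-s)}Y^x_s\,ds .
\]
This is a measurable function of $(x,\mathbb B^x)$, it is adapted, and
\[
\|N^x\|\le C\big(|\xi^x|+\|B^x\|+\|\alpha^x\|_{L^2(0,T)}\big).
\]
So $N$ is local. Put $g_t=W\E[N_t]$. By \eqref{eq:W}, we have $\sup_x|g_t(x)-g_s(x)|\le\E^\boxtimes|N_t-N_s|$, so $g$ is a continuous curve in $\Lb$. Since $a+cW$ is a bounded operator on $\Lb$, the curve
\[
u_t=\int_0^te^{(t-s)(a+cW)}(c\,g_s)\,ds
\]
solves $\dot u=au+c(g+Wu)$, $u_0=0$, in $\Lb$, and therefore at every label. Set
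\[
X=N+u,\qquad Z=g+Wu=W\E[X].
\]
These have the stated regularity, since $u$ is bounded, measurable and deterministic. Adding the equations for $N$ and $u$ gives the first equation in \eqref{eq:state}. By Lemma~\ref{lem:elln}, outside one null set, $WX=WN+Wu=Z$ at all labels and times. This proves (i).

\emph{Uniqueness.} By the Fubini property, for $\PP$-a.e.\ $\omega$ the difference $D=X'(\omega)-X(\omega)$ satisfies $\int_I\|D^y\|\lambda(dy)<\infty$ and
\[
D^x_t=\int_0^t\big(a(x)D^x_s+c(x)[WD_s](x)\big)ds,\qquad t\in[0,T],\quad \lambda\text{-a.e. }x .
\]
By \eqref{eq:W}, the bounded function $\delta(t)=\int_I|D^y_t|\lambda(dy)$ satisfies $\delta(t)\le C\int_0^t\delta(s)ds$. So $\delta=0$ by Gronwall's lemma. Hence $D=0$ $\lambda$-a.e., and $WX'(\omega)=Z$ at \emph{every} label. This gives (ii). In the situation of (iii), it gives $Z'^x=Z^x$ a.s. Then $X'^x$ and $X^x$ solve the same scalar linear integral equation, so they coincide.
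\end{proof}

\subsection{Existence and uniqueness for the Hamiltonian system}
\label{sec:fbsde}

The running and terminal costs of player $x$ are one half of the quadratic forms with matrices $C_f(x)$, in (state, control, aggregate), and $C_h(x)$, in (state, aggregate), where $[C_f]_{22}>0$. The Hamiltonian system of \citep{acl} is
\begin{equation}
\label{eq:fbsde}
\begin{aligned}
&d\begin{bmatrix}X^x_t\\p^x_t\end{bmatrix}
=\Big(\Gamma(x)\begin{bmatrix}X^x_t\\p^x_t\end{bmatrix}+\Gamma_Z(x)Z^x_t\Big)dt
+\begin{bmatrix}1\\q^x_t\end{bmatrix}dB^x_t,\qquad Z_t=W\E[X_t],\\
&X^x_0=\xi^x,\qquad p^x_T=\Gamma_{T,1}(x)X^x_T+\Gamma_{T,2}(x)Z^x_T .
\end{aligned}
\end{equation}
Its coefficients are\footnote{The last term of $\Gamma_{Z,2}$ is printed as $[C_f]_{12}$ in \citep{acl}; differentiating the Hamiltonian gives $[C_f]_{13}$. Our results hold with either formula.}
\begin{gather*}
\Gamma_{11}=-\Gamma_{22}=a-\frac{b[C_f]_{12}}{[C_f]_{22}},\qquad
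\Gamma_{12}=-\frac{b^2}{[C_f]_{22}},\qquad
\Gamma_{21}=\frac{[C_f]_{12}^2}{[C_f]_{22}}-[C_f]_{11},\\
\Gamma_{Z,1}=c-\frac{b[C_f]_{23}}{[C_f]_{22}},\qquad
\Gamma_{Z,2}=\frac{[C_f]_{12}[C_f]_{23}}{[C_f]_{22}}-[C_f]_{13},\qquad
\Gamma_{T,j}=[C_h]_{1j}.
\end{gather*}
We keep Assumption~\ref{ass:basic} and suppose that these coefficients belong to $\Lb$. This is the case when $C_f$ and $C_h$ are bounded and measurable and $\inf_x[C_f(x)]_{22}>0$.

A \emph{solution} is a triple with $X,p\in L^2_\boxtimes$ and $\E^\boxtimes\int_0^T|q_t|^2dt<\infty$ which, for $\lambda$-a.e.\ $x$, is $\mathbb F^x$-progressive and satisfies \eqref{eq:fbsde}. Solutions that agree $\PP\boxtimes\lambda$-a.e.\ are identified.

Existence and uniqueness for every $T$ are claimed in \citep[Thm.~3]{acl} under the conditions
\begin{equation}
\label{eq:printed}
\Gamma_{12}\ne0,\qquad-[C_h]_{11}\Gamma_{12}\ge0,\qquad-\Gamma_{12}\Gamma_{21}>0,\qquad[C_f]_{22}>0 .
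\end{equation}
The third one forces the running cost to be nonconvex, and it fails in the numerical example of \citep{acl}. The opposite sign was presumably intended. With that sign, \eqref{eq:printed} implies
\begin{equation}
\label{eq:convex}
\Gamma_{12}\le0,\qquad\Gamma_{21}\le0,\qquad\Gamma_{T,1}\ge0,
\end{equation}
which says that the costs are convex in the player's own state and control. To cover both readings, we state our theorem without any sign condition.

For a single player, define
\[
\begin{bmatrix}s_\tau(x)\\r_\tau(x)\end{bmatrix}=e^{-\tau\Gamma(x)}\begin{bmatrix}1\\\Gamma_{T,1}(x)\end{bmatrix},\qquad
T_*=\sup\Big\{T:\inf_{x\in I,\ 0\le\tau\le T}s_\tau(x)>0\Big\}.
\]
Since $s_0=1$ and the coefficients are bounded, $T_*>0$. The next lemma shows that \emph{$T_*=\infty$ under \eqref{eq:convex}}.

\begin{lemma}
\label{lem:pos}
Let $M$ be a real $2\times2$ matrix with $M_{12},M_{21}\le0$ and $M_{11},M_{22}\le K$. If $\gamma\ge0$ and $\tau\ge0$, the first entry of $e^{-\tau M}(1,\gamma)^*$ is at least $e^{-K\tau}$.
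\end{lemma}

\begin{proof}
Write $e^{-\tau M}=e^{-K\tau}e^{\tau(K-M)}$ and expand. All entries of $K-M$ are nonnegative.
\end{proof}

For the population, define bounded operators $\cG$ on $L^2(\lambda)^2$, $J:L^2(\lambda)\to L^2(\lambda)^2$, and $S_\tau$ on $L^2(\lambda)$ by
\[
\cG=\begin{bmatrix}\Gamma_{11}+\Gamma_{Z,1}W&\Gamma_{12}\\\Gamma_{21}+\Gamma_{Z,2}W&-\Gamma_{11}\end{bmatrix},\qquad
J=\begin{bmatrix}1\\\Gamma_{T,1}+\Gamma_{T,2}W\end{bmatrix},\qquad
S_\tau=\begin{bmatrix}1&0\end{bmatrix}e^{-\tau\cG}J .
\]
Let $\Sigma=\{\tau\in(0,T_*):\ker S_\tau\ne\{0\}\}$.

\begin{theorem}
\label{thm:fbsde}
Let $0<T<T_*$. The map $(X,p,q)\mapsto\E[X_T]$ is a bijection from the solutions of \eqref{eq:fbsde} onto $\{v\in L^2(\lambda):S_Tv=\E[\xi]\}$. Every solution has a version that satisfies \eqref{eq:fbsde} at all labels. Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $T\notin\Sigma$, there is exactly one solution;
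\item if $T\in\Sigma$, there are either no solutions or infinitely many;
\item the set $\Sigma\cap(0,T]$ is finite.
\end{enumerate}
In particular, under \eqref{eq:convex} the system is uniquely solvable for all $T>0$ outside a discrete set, and for no $T$ in that set.
\end{theorem}

The proof is in the appendix. The means solve a linear differential equation with generator $\cG$, and a Wronskian identity gives the fluctuations in closed form. Neither a small-time fixed point nor a patching argument is involved.

To have $\Sigma=\emptyset$, one must restrict the way the aggregate enters the game, which \eqref{eq:printed} does not do. Here is one such restriction; another is given in the next section.

\begin{proposition}
\label{prop:monotone}
Assume \eqref{eq:convex}, $\Gamma_{Z,1}=0$, and
\[
\langle(\Gamma_{21}+\Gamma_{Z,2}W)f,f\rangle\le0\le\langle(\Gamma_{T,1}+\Gamma_{T,2}W)f,f\rangle,\qquad f\in L^2(\lambda).
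\]
Then \eqref{eq:fbsde} has a unique solution for every $T>0$.
\end{proposition}

\section{The case of constant coefficients}
\label{sec:constant}

Suppose now that the coefficients do not depend on $x$. The space $L^2(\lambda)$ is the orthogonal sum of the eigenspaces of $W$, including its kernel. On the eigenspace with eigenvalue $\mu$, the operator $S_\tau$ is multiplication by the number
\begin{equation}
\label{eq:scalar}
S_\tau(\mu)=\begin{bmatrix}1&0\end{bmatrix}
\exp\Big(-\tau\begin{bmatrix}\Gamma_{11}+\mu\Gamma_{Z,1}&\Gamma_{12}\\\Gamma_{21}+\mu\Gamma_{Z,2}&-\Gamma_{11}\end{bmatrix}\Big)
\begin{bmatrix}1\\\Gamma_{T,1}+\mu\Gamma_{T,2}\end{bmatrix}.
\end{equation}
So $\Sigma$ consists of the zeros of these functions in $(0,T_*)$. Lemma~\ref{lem:pos} and Theorem~\ref{thm:fbsde} give the following at once.

\begin{proposition}
\label{prop:constant}
Assume that the coefficients are constant and satisfy \eqref{eq:convex}. If $\Gamma_{21}+\mu\Gamma_{Z,2}\le0\le\Gamma_{T,1}+\mu\Gamma_{T,2}$ for every eigenvalue $\mu$ of $W$, then \eqref{eq:fbsde} has a unique solution for every $T>0$.
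\end{proposition}

In the numerical example of \citep[Sec.~5.1]{acl}, we have $\Gamma_{12}=\Gamma_{21}=\Gamma_{T,2}=-1$ and $\Gamma_{Z,2}=\Gamma_{T,1}=1$. The condition reduces to $\mu\le1$, which holds for every graphon.

\subsection{Two counterexamples}

Take $w\equiv1$, $a=c=0$, $b=1$, and the costs
\[
f(\chi,u,z)=\tfrac12(\kappa\chi^2+u^2),\qquad h(\chi,z)=\tfrac12(\chi-\theta z)^2 .
\]
Then $\Gamma_{11}=0$, $\Gamma_{12}=-1$, $\Gamma_{21}=-\kappa$, $\Gamma_Z=0$ and $\Gamma_T=(1,-\theta)^*$.

\begin{proposition}
\label{prop:counter}
Let $\xi^x=1$ for all $x$.
\begin{enumerate}[label=(\roman*)]
\item If $\kappa=-1$ and $\theta=1$, then \eqref{eq:printed} holds. The system \eqref{eq:fbsde} has no solution for $T=\pi/2$, and none for any $T\ge3\pi/4$.
\item If $\kappa=1$ and $\theta=3$, then \eqref{eq:printed} holds with the third inequality reversed. The system has no solution for $T=\frac12\log3$. If $\xi^x=0$ instead, it has infinitely many for this $T$.
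\end{enumerate}
\end{proposition}

\begin{proof}
For any solution, the aggregate $z_t=\E^\boxtimes[X_t]$ is the same for all players. Averaging \eqref{eq:fbsde} gives $\dot z=-\E^\boxtimes[p]$ and
\[
\ddot z=\kappa z,\qquad\dot z_T=(\theta-1)z_T,\qquad z_0=1 .
\]
In case (i), this yields $1=z_T\cos T$, which is impossible for $T=\pi/2$. In case (ii), it yields $1=z_T(\cosh T-2\sinh T)$, which is impossible when $e^{2T}=3$. For the same $T$, formula \eqref{eq:scalar} gives $S_T(1)=\cosh T-2\sinh T=0$. So for $\xi=0$ every constant $v$ solves $S_Tv=0$, and Theorem~\ref{thm:fbsde} provides infinitely many solutions.

Finally, in case (i) we have $s_\tau=\cos\tau+\sin\tau$ and $r_\tau=\cos\tau-\sin\tau$. Identity \eqref{eq:wronskian} in the appendix holds for every $T$ and forces $q^x_t=r_{T-t}/s_{T-t}$. This function has a simple pole at $t=T-3\pi/4$, so it is not square integrable on $[0,T]$ when $T\ge3\pi/4$.
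\end{proof}

\begin{remark}
The gap in \citep{acl} is in Step~4 of the proof of Theorem~3. There, the intervals on which local solutions are patched are asserted to have a length bounded from below. That length depends on the Lipschitz constant of the terminal condition inherited from the previous interval. In case (ii), this condition multiplies the population mean by
\[
\frac{\sinh\tau-2\cosh\tau}{\cosh\tau-2\sinh\tau},\qquad\tau=T-t,
\]
which is unbounded as $\tau\uparrow\frac12\log3$.
\end{remark}

\section{Summary and Concluding Remarks}

In the linear model, the interaction only adds a deterministic term to the states of non-interacting players. This reduces the well-posedness of the state equation, the deterministic nature of the aggregate, and solvability at every label to formula \eqref{eq:formula} and Gronwall's lemma. The same separation reduces the Hamiltonian system to the equation $S_Tv=\E[\xi]$. Unique solvability on all horizons does not follow from the hypotheses of \citep{acl}, and Theorem~\ref{thm:fbsde} describes exactly when it holds for convex costs.

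Our arguments use the linear drift and the additive noise. They do not replace the fixed point methods of \citep{cdp,chenshi2} for more general dynamics. We have not re-examined the finite-player approximation results of \citep{acl}, which presuppose a solution of \eqref{eq:fbsde}.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:fbsde}}

Put $\sigma_t=s_{T-t}$ and $\rho_t=r_{T-t}$. For each label, $(\sigma,\rho)^*$ solves $\dot y=\Gamma y$ with terminal value $(1,\Gamma_{T,1})^*$. Since $T<T_*$, the functions $\sigma$, $\rho$, $\dot\sigma$ and $1/\sigma$ are bounded on $I\times[0,T]$.

\medskip\noindent
\textit{Step 1: The means.}\\
Let $(X,p,q)$ be a solution, and put $m=\E[X]$ and $n=\E[p]$. Taking expectations gives, for $\lambda$-a.e.\ label,
\begin{equation}
\label{eq:mean}
\frac{d}{dt}\begin{bmatrix}m\\n\end{bmatrix}=\Gamma\begin{bmatrix}m\\n\end{bmatrix}+\Gamma_ZZ,\qquad
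m_0=\E[\xi],\qquad n_T=\Gamma_{T,1}m_T+\Gamma_{T,2}Z_T .
\end{equation}
Since $Z=Wm$, this is the equation $\dot y=\cG y$ in $L^2(\lambda)^2$, with $y_T=Jv$ and $v=m_T$. Therefore
\begin{equation}
\label{eq:shoot}
(m_t,n_t)^*=e^{-(T-t)\cG}Jv,\qquad S_Tv=\E[\xi].
\end{equation}

\noindent
\textit{Step 2: The fluctuations.}\\
For $\lambda$-a.e.\ label, $\widetilde X=X-m$ and $\widetilde p=p-n$ solve \eqref{eq:fbsde} with $Z$ replaced by $0$ and $\xi$ replaced by $\xi-\E[\xi]$. As $\Gamma$ has trace zero, the product rule gives
\[
d(\sigma\widetilde p-\rho\widetilde X)=(\sigma q-\rho)\,dB .
\]
The left side is thus the differential of a square integrable martingale, whose terminal value is $\widetilde p_T-\Gamma_{T,1}\widetilde X_T=0$. Hence
\begin{equation}
\label{eq:wronskian}
\sigma\widetilde p=\rho\widetilde X,\qquad\sigma q=\rho\quad(dt\otimes\PP\text{-a.e.}).
\end{equation}
So far we have not used $T<T_*$. Dividing by $\sigma$, the forward equation becomes $d\widetilde X=(\dot\sigma/\sigma)\widetilde X\,dt+dB$. Consequently
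\begin{equation}
\label{eq:solution}
\begin{bmatrix}X_t\\p_t\end{bmatrix}=\begin{bmatrix}m_t\\n_t\end{bmatrix}+V_t\begin{bmatrix}\sigma_t\\\rho_t\end{bmatrix},\qquad
q_t=\frac{\rho_t}{\sigma_t},\qquad
V_t=\frac{\xi-\E[\xi]}{\sigma_0}+\int_0^t\frac{dB_u}{\sigma_u}.
\end{equation}
Together with \eqref{eq:shoot}, this shows that $v$ determines the solution.

\medskip\noindent
\textit{Step 3: Construction at every label.}\\
Conversely, let $S_Tv=\E[\xi]$. Define $(m,n)$ by \eqref{eq:shoot} and put $Z_t=Wm_t$. By \eqref{eq:W}, $Z$ is a continuous curve in $\Lb$.

With this $Z$, consider \eqref{eq:mean} at a fixed label. The solutions of the differential equation that meet the terminal condition form a line with direction $(\sigma,\rho)$. Since $\sigma_0>0$, exactly one of them meets the initial condition. Call it $(\hat m,\hat n)$. By variation of constants, it is bounded and measurable in the label.

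In $L^2(\lambda)^2$, the difference $(\hat m-m,\hat n-n)$ solves the homogeneous version of \eqref{eq:mean}. It therefore equals $k\,(\sigma,\rho)$ for some $k\in L^2(\lambda)$ with $k\sigma_0=0$, so it vanishes. Hence $Z=W\hat m$ at every label.

Now define $(X,p,q)$ by \eqref{eq:solution}, with $(\hat m,\hat n)$ in place of $(m,n)$. We read the stochastic integral pathwise, as
\[
\frac{B_t}{\sigma_t}+\int_0^t\frac{\dot\sigma_u}{\sigma_u^2}B_u\,du .
\]
This makes $V$ local, adapted and centered, so $\E[X]=\hat m$ and the required integrability holds. Since $dV=dB/\sigma$, the product rule verifies \eqref{eq:fbsde} at every label. This proves the bijection and the claim about versions.

\medskip\noindent
\textit{Step 4: The exceptional horizons.}\\
We use the analytic Fredholm theorem \citep[Ch.~VII, Thm.~1.9]{kato}. It states that if $K_\tau$ is a holomorphic family of compact operators on a complex Banach space, defined on a domain $U\subset\mathbb C$, then $1+K_\tau$ fails to be injective either for all $\tau\in U$ or for only finitely many $\tau$ in each compact subset of $U$.

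Complexify $L^2(\lambda)$. Both $S_\tau$ and multiplication by $s_\tau$ are entire functions of $\tau$, and the second is obtained from the first by replacing $W$ with $0$. Since $W$ is compact, comparing the exponential series term by term shows that $S_\tau-s_\tau$ is compact.

The set of $\tau\in\mathbb C$ for which $s_\tau$ is an invertible operator is open and contains $[0,T_*)$. Let $U$ be its connected component containing this interval. On $U$ we have
\[
S_\tau=s_\tau(1+K_\tau),\qquad K_\tau=s_\tau^{-1}(S_\tau-s_\tau),
\]
where $K_\tau$ is compact and holomorphic, and $K_0=0$. The quoted theorem gives (iii). By the Fredholm alternative, $S_T$ is bijective as soon as it is injective, which gives (i). If $S_T$ is not injective, the equation $S_Tv=\E[\xi]$ has no solution or infinitely many, which gives (ii). \qed

\subsection{Proof of Proposition~\ref{prop:monotone}}

By Lemma~\ref{lem:pos}, $T_*=\infty$, so it suffices to show that $S_T$ is injective. Let $S_Tv=0$ and $(m_t,n_t)^*=e^{-(T-t)\cG}Jv$, so that $m_0=0$. Differentiating $\langle m_t,n_t\rangle$ and using the hypotheses, we get
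\[
0\le\langle m_T,n_T\rangle=\int_0^T\Big(\langle\Gamma_{12}n_t,n_t\rangle+\langle(\Gamma_{21}+\Gamma_{Z,2}W)m_t,m_t\rangle\Big)dt .
\]
Both terms in the integrand are nonpositive, so both vanish. Since $\Gamma_{12}\le0$, it follows that $\Gamma_{12}n=0$. Then $\dot m=\Gamma_{11}m$ with $m_0=0$, and $v=m_T=0$. \qed

\end{document}
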